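# Private list scheduling: optimal high-probability guarantees for online division of goods and chores

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible items arrive online and must be assigned irrevocably to $n$ agents with arbitrary additive utilities. The input is fixed in advance, and the algorithm knows nothing about future items. We determine the asymptotically optimal high-probability guarantees for two standard fairness notions.

For goods, a $1-o(1)$ approximation to proportionality up to one good (PROP1) is achievable, and exact PROP1 is not. For chores, a $2+o(1)$ approximation to the maximin share (MMS) is achievable, and no factor below $2$ is. Deterministic algorithms achieve only the trivial factors $0$ and $n$.

Both upper bounds come from one algorithm. Each agent privately simulates list scheduling on identical machines and keeps the contents of a random machine.

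## 1. Problem and results

### 1.1 Model

There are $n\ge2$ agents and a finite sequence $M$ of items. When item $t$ arrives, its utilities $u_1(t),\dots,u_n(t)\ge0$ are revealed, and it must be given to one agent. Utilities are additive. They are values for goods and costs for chores.

The algorithm knows $n$ and may randomize. The adversary is *oblivious*: it fixes the input before the random choices are made. Fairness is evaluated on the final allocation $(A_1,\dots,A_n)$.

Put $s_i=u_i(M)/n$ and $x_i=\max_{t\in M}u_i(t)$. A maximum over the empty set is $0$.

* An allocation of goods is **$\alpha$-PROP1** if, for all $i$,
$$P_i:=u_i(A_i)+\max_{t\notin A_i}u_i(t)\ \ge\ \alpha s_i .$$
* An allocation of chores is **$\beta$-PROP1** if $u_i(A_i)-\max_{t\in A_i}u_i(t)\le\beta s_i$ for all $i$.
* An allocation of chores is **$\beta$-MMS** if $u_i(A_i)\le\beta\mu_i$ for all $i$. Here $\mu_i$ is the minimum of $\max_k u_i(B_k)$ over all partitions $(B_1,\dots,B_n)$ of $M$.

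Since $\mu_i\ge\max\{s_i,x_i\}$, a $\beta$-PROP1 allocation of chores is $(1+\beta)$-MMS. Also, every allocation of chores is $n$-MMS.

### 1.2 Best previously known results

**Goods.** No deterministic algorithm guarantees a positive PROP1 factor (Neoh and Teh [7]). Choo et al. [4] showed that uniformly random assignment achieves $\Theta(1/\log(n/\delta))$-PROP1 with probability $1-\delta$. They left open the optimal high-probability approximation against an oblivious adversary. Two improvements followed.

* Cohen, Teh and Wooldridge [5] obtained $\Omega(1/\log\log(n/\delta))$. They proved this optimal for a stronger benchmark when $n2^{-2n}\le\delta\le1/2$, and noted that this does not settle PROP1.
* Chen and Long [2] obtained $\Omega(\log n/\log(n/\delta))$ for large $n$. Their expected realized PROP1 factor is at least $(3-\sqrt5)/2-o(1)\approx0.382$.

**Chores.** No deterministic algorithm beats the trivial MMS factor $n$ (Song, Tao, Wang and Zhang [9]; Seddighin and Seddighin [8]). The same holds for PROP1 [7]. Zhou, Bai and Wu [10] achieve $(2-1/n)$-MMS when every total $u_i(M)$ is known in advance.

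Without such information, uniformly random assignment gives $\Theta(\log n/\log\log n)$-MMS by the standard balls-into-bins estimate. I know of no earlier constant bound.

### 1.3 New results

**Theorem 1 (algorithms).** Let $0<\varepsilon\le1/10$, $0<\delta<1$ and $L=\ln(4n/\delta)$. There are randomized online algorithms with the following guarantees on every input.

* **(a)** If $n\ge800L/\varepsilon^5$, the allocation of goods is $(1-6\varepsilon)$-PROP1 with probability at least $1-\delta$.
* **(b)** If $n\ge800L^3/\varepsilon^5$, the allocation of chores is $(1+13\varepsilon)$-PROP1, and hence $(2+13\varepsilon)$-MMS, with probability at least $1-\delta$.

Both algorithms give each item to each agent with probability exactly $1/n$. In particular, they are ex-ante envy-free.

**Theorem 2 (lower bounds).** Fix any randomized online algorithm.

* **(a)** Let $d$ be an integer with $1\le d\le n/16$, and let $\alpha>n/(n+d)$. On some input with at most $2n$ goods, the algorithm violates $\alpha$-PROP1 with probability at least $\frac12\,16^{-(d+1)}$.
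* **(b)** Let $n\ge4$ and $\beta<2$. On some input with at most $2n$ chores, the algorithm violates $\beta$-MMS with probability at least $1/15$.

Taking $d=1$ shows that for every $n\ge16$, exact PROP1 fails on some input with probability at least $1/512$.

Let $\alpha^*(n,\delta)\le1$ be the supremum of the PROP1 factors for goods that can be guaranteed with probability $1-\delta$. Let $\beta^*(n,\delta)$ be the corresponding infimum of MMS factors for chores.

**Corollary 3.** As $n\to\infty$:

1. $\alpha^*(n,\delta_n)\to1$ if and only if $\ln(1/\delta_n)=o(n)$.
2. $\beta^*(n,\delta_n)\to2$ whenever $\delta_n<1/15$ and $\ln(1/\delta_n)=o(n^{1/3})$.
3. For goods, the expected realized PROP1 factor can be made $1-O((\log n/n)^{1/5})$. For chores, $\mathbb E[\max_i u_i(A_i)/\mu_i]$ can be made at most $2+O((\log^3n/n)^{1/5})$.

Thus, for inverse-polynomial failure probability, the answer to the question of Choo et al. is $1-o(1)$. The expected factor rises from $0.382$ to $1-o(1)$. For chores, randomization lowers the optimal MMS factor from $n$ to $2+o(1)$.

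The constants in Theorem 1 are not optimized, and it applies only to large $n$. The same algorithm also gives an explicit bound for all $n$.

**Theorem 4.** For every $n\ge2$ there is one algorithm for goods that, for every $\delta\in(0,1)$, is $\alpha$-PROP1 with probability at least $1-\delta$, where
$$\alpha=\min\Big\{\frac1{36},\ \frac{n}{40\ln(n/\delta)}\Big\}.$$

This factor is at least $1/56$ throughout the range $\delta\ge n2^{-2n}$. So the doubly logarithmic barrier of [5] does not apply to PROP1.

### 1.4 The idea

The starting point is the viewpoint of Chen and Tan [1, Section 3]. With identical utilities, fair division is scheduling on identical machines, and one schedule has mirror-image envy guarantees for goods and for chores. (For MMS, the scheduling connection appears in [10].) In particular, Graham's list scheduling [6] is envy-free up to one item in both readings. Chen and Tan study deterministic algorithms, and they point out that the scheduling correspondence does not extend directly to general utilities.

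We use randomization to restore it. Each agent schedules items on *her own* virtual identical machines, with her own utilities as processing times, and keeps one secretly chosen machine. The items she does not keep pass to the next agent.

The danger is that one agent's machine may hold everything that a later agent cares about. To prevent this, each agent schedules only a sparse random sample of the items that reach her. The sampling error is then divided among her many machines, so the only substantial loss is the single item lost by list scheduling.

The sample is a stratified sample within geometric utility classes. Such classes are standard and are used in this area in, for example, [5, 9].

## 2. The algorithm

### 2.1 One agent's sampler

The sampler has a real parameter $\gamma>1$ and integer parameters $b,N\ge1$. It uses one utility function $u$ and reads a subsequence $R$ of $M$ online.

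1. **Classify.** Item $t$ has class $c\in\mathbb Z$ if $\gamma^c\le u(t)<\gamma^{c+1}$. Items of utility $0$ form one further class.
2. **Mark.** Cut each class, in arrival order, into consecutive blocks of $b$ items. When a block starts, draw an independent uniform position in $\{1,\dots,b\}$. Mark the item in that position, if it ever arrives.
3. **Schedule.** Put each marked item on a currently least loaded one of $N$ virtual machines. Loads are measured by $u$, and ties go to the smallest index.
4. **Keep.** Keep the item if it is put on machine $\sigma$. The index $\sigma\in\{1,\dots,N\}$ is drawn uniformly and independently at the start.

Let $O$ be the set of marked items, $O^1,\dots,O^N$ the final contents of the machines, and $S=O^\sigma$ the set of kept items. Let $x=\max_{t\in M}u(t)$.

**Lemma 5.** For every fixed $R$:

* **(a)** Each $t\in R$ lies in $S$ with probability $1/(bN)$.
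* **(b)** For any real numbers $z_t$,
$$\mathbb E\exp\Big(\sum_{t\in O}z_t\Big)\le\exp\Big(\frac1b\sum_{t\in R}(e^{z_t}-1)\Big).$$
* **(c)** In every outcome, $u(O)\ge \dfrac{u(R)}{\gamma b}-\dfrac{\gamma x}{\gamma-1}$.
* **(d)** In every outcome, $u(O^k)-\max_{t\in O^k}u(t)\le u(O^l)$ for all $k,l$. Consequently,
$$u(S)+\max_{t\in O\setminus S}u(t)\ge u(O)/N.$$

*Proof.* (a) An item is marked with probability $1/b$, and the schedule is independent of $\sigma$.

(b) The blocks are determined by $R$ and are sampled independently. A block $B$, complete or not, contributes the factor $1+\frac1b\sum_{t\in B}(e^{z_t}-1)$. Apply $1+y\le e^y$.

(c) If class $c$ has $r_c>0$ items, at least $r_c/b-1$ of them are marked. Summing over the nonempty classes $c\in\mathbb Z$ gives $u(O)\ge\sum_c\gamma^c(r_c/b-1)$. We have $\sum_c\gamma^cr_c\ge u(R)/\gamma$. The numbers $\gamma^c$ are distinct powers of $\gamma$ not exceeding $x$, so their sum is at most $\gamma x/(\gamma-1)$.

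(d) The first claim is trivial if $O^k$ is empty. Otherwise, machine $k$ was least loaded just before it received its last item, and loads never decrease. For the second claim, take $l=\sigma$. Then every machine has load at most $u(S)+\max_{t\in O\setminus S}u(t)$. Average over the machines. ∎

### 2.2 The cascade

Fix $\gamma$, $N$ and block lengths $b_1,\dots,b_n$ in advance. Let $R_1=M$. Agent $j$ runs an independent sampler on $R_j$, with utility $u_j$ and parameters $(\gamma,b_j,N)$. She marks $O_j$ and receives the kept set $S_j$, and we put $R_{j+1}=R_j\setminus S_j$. The leftover items $R_{n+1}$ go to agent $n$ and do not affect any sampler's state.

This is an online algorithm: each arriving item visits agents $1,2,\dots$ until someone keeps it.

The set $R_j$ depends only on the input and on the random choices of samplers $1,\dots,j-1$. Let $\mathcal F_j$ be the $\sigma$-field generated by those choices. Then **Lemma 5 applies to sampler $j$ conditionally on $\mathcal F_j$**. This is where we use that the adversary is oblivious.

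Define
$$p_j=\frac1{b_jN},\qquad \rho_1=1,\qquad\rho_{j+1}=(1-p_j)\rho_j .$$
By Lemma 5(a), $\Pr[t\in R_j]=\rho_j$ for every item $t$. So the probability that the agent in position $j$ receives $t$ does not depend on the utilities.

We number the agents by a uniformly random permutation at the start. Each agent then receives each item with probability exactly $1/n$. All the analysis below holds for every fixed numbering.

For goods we will use the following observation:
$$P_i\ \ge\ u_i(B)+\max_{t\notin B}u_i(t)\qquad\text{for every }B\subseteq A_i. \tag{1}$$
Indeed, the maximizing item either lies in $A_i\setminus B$ or is a candidate in the maximum defining $P_i$. Taking $B=\emptyset$ gives $P_i\ge x_i$.

### 2.3 Proof of Theorem 4

Take $\gamma=2$, $N=1$ and $b_j=2n$ for all $j$, so that $S_j=O_j$. Fix an agent $i$. If $x_i\ge\alpha s_i$, then $P_i\ge\alpha s_i$ by (1). So assume $0<x_i<\alpha s_i$, and put
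$$T=\sum_{j<i}\frac{u_i(S_j)}{x_i},\qquad \nu=\frac{u_i(M)}{2x_i}>\frac n{2\alpha},\qquad\lambda=\ln\frac43 .$$

For $y\in[0,1]$, convexity gives $e^{\lambda y}-1\le y/3$. Hence Lemma 5(b) gives
$$\mathbb E\big[e^{\lambda u_i(S_j)/x_i}\mid\mathcal F_j\big]\le e^{\nu/(3n)}.$$
Therefore $\mathbb Ee^{\lambda T}\le e^{\nu/3}$. Since $\frac43\ln\frac43-\frac13>\frac1{20}$, Markov's inequality yields
$$\Pr[T\ge4\nu/3]\le e^{-\nu/20}\le e^{-n/(40\alpha)}\le\delta/n .$$

Outside this event, $u_i(R_i)\ge u_i(M)/3$. Lemma 5(c) and $\alpha\le1/36$ then give
$$u_i(S_i)\ge s_i/12-2x_i\ge(1/12-2\alpha)s_i\ge\alpha s_i .$$
A union bound over the agents completes the proof. ∎

## 3. Proof of Theorem 1

### 3.1 Parameters

Set $\gamma=1+\varepsilon$. Choose the number of machines $N$, a target rate $a$ and a floor $\tau$ as follows.

| | $N$ | $a$ | $\tau$ |
|---|---|---|---|
| goods | $\lceil 1/\varepsilon^2\rceil$ | $(1-\varepsilon)/n$ | $\varepsilon$ |
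| chores | $\lceil L/\varepsilon^2\rceil$ | $(1+3\varepsilon)/n$ | $\varepsilon/L$ |

Define the block lengths recursively, together with the $\rho_j$, by
$$b_j=\Big\lceil\frac{\max\{\rho_j,\tau\}}{aN}\Big\rceil .$$

In both cases $N\ge100$ and $0.9/n\le a\le2/n$. The rounding in $N$ costs at most a factor $1.01$, so the hypothesis on $n$ implies
$$\varepsilon^2\tau n\ge768\,NL. \tag{2}$$

In particular, $aN\le\varepsilon\tau$. So the number rounded in the definition of $b_j$ is at least $1/\varepsilon$, and rounding increases it by at most a factor $\gamma$. Thus, for all $j\le n$,
$$a/\gamma\ \le\ p_j\max\{\rho_j,\tau\}\ \le\ a,\qquad p_j\le1/100. \tag{3}$$

Let $J$ be the largest $j\le n$ with $\rho_j\ge\tau$. By (3),
$$a/\gamma\ \le\ \rho_j-\rho_{j+1}=p_j\rho_j\ \le\ a\qquad(j\le J). \tag{4}$$

### 3.2 The remaining items stay representative

**Lemma 6.** Let $w:M\to[0,4/n]$ be fixed additive weights with $w(M)\le1$. With probability at least $1-\delta/(2n)$,
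$$\big|w(R_j)/\rho_j-w(M)\big|\le\varepsilon\qquad\text{for all }j\le J.$$

*Proof.* Let $Z_j=w(R_j)/\rho_j$, so that $Z_1=w(M)$. Put $\omega=4N/n$.

*One step.* Fix $j<J$, condition on $\mathcal F_j$, and suppose $Z_j\le2$. All expectations in this step are conditional. By (4),
$$w(R_j)/b_j=Z_j\rho_jp_jN\le2aN\le\omega .$$
Each $w(t)/\omega$ lies in $[0,1]$, where $e^z-1\le(e-1)z$. So Lemma 5(b) gives
$$\mathbb E\,e^{w(O_j)/\omega}\le e^{e-1}<6 .$$

Let $\varphi(z)=e^z-1-z$. Its power series shows that $\varphi$ is superadditive on $[0,\infty)$, and that $\varphi(\lambda z)\le\lambda^2\varphi(z)$ for $z\ge0$ and $|\lambda|\le1$.

Put $Y=w(S_j)/\omega$. The set $S_j$ is a uniformly random one of the $N$ parts of $O_j$, so
$$\mathbb E\varphi(Y)=\frac1N\,\mathbb E\sum_{k=1}^N\varphi\Big(\frac{w(O_j^k)}\omega\Big)\le\frac1N\,\mathbb E\,\varphi\Big(\frac{w(O_j)}\omega\Big)\le\frac6N .$$
Hence, for $|\lambda|\le1$,
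$$\mathbb Ee^{\lambda Y}=1+\lambda\mathbb EY+\mathbb E\varphi(\lambda Y)\le\exp\big(\lambda\mathbb EY+6\lambda^2/N\big).$$

By Lemma 5(a), $\mathbb E\,w(S_j)=p_jw(R_j)$. Therefore
$$Z_{j+1}-Z_j=-\omega\,(Y-\mathbb EY)/\rho_{j+1}.$$
Since $\rho_{j+1}\ge\tau$, we obtain for all $|\theta|\le\tau/\omega$ that
$$\mathbb E\,e^{\theta(Z_{j+1}-Z_j)}\le e^{\theta^2v_j},\qquad v_j:=\frac{6\omega^2}{N\rho_{j+1}^2}=\frac{96N}{n^2\rho_{j+1}^2}. \tag{5}$$

*Summing the steps.* For $j<J$, (3) and (4) give
$$\frac1{\rho_{j+1}}-\frac1{\rho_j}=\frac{(1-p_j)(\rho_j-\rho_{j+1})}{\rho_{j+1}^2}\ge\frac1{2n\rho_{j+1}^2}.$$
The left side telescopes, and $\rho_J\ge\tau$. So
$$\sum_{j<J}v_j\le V:=\frac{192N}{\tau n}.$$

Let $T$ be the first $j\le J$ with $|Z_j-Z_1|>\varepsilon$, or $T=J$ if there is none. For $j<T$ we have $Z_j\le2$. By (5), the process $\exp\big(\theta(Z_j-Z_1)-\theta^2\sum_{k<j}v_k\big)$, stopped at $T$, is a supermartingale. Hence
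$$\mathbb Ee^{\theta(Z_T-Z_1)}\le e^{\theta^2V}\qquad(|\theta|\le\tau/\omega).$$

Take $\theta=\pm\varepsilon/(2V)$. This is allowed because $\varepsilon\tau n/(384N)\le\tau n/(4N)=\tau/\omega$. Markov's inequality and (2) give
$$\Pr\big[|Z_T-Z_1|>\varepsilon\big]\le2e^{-\varepsilon^2/(4V)}\le2e^{-L}=\frac\delta{2n}. \qquad∎$$

### 3.3 Goods: proof of Theorem 1(a)

By (3), $\rho_j\ge1-(j-1)a\ge\varepsilon=\tau$ for all $j\le n$. So $J=n$.

Fix an agent $i$. If $x_i\ge s_i$, then $P_i\ge s_i$ by (1). Otherwise $w=u_i/u_i(M)$ satisfies the hypotheses of Lemma 6. So with probability at least $1-\delta/(2n)$,
$$u_i(R_i)\ge(1-\varepsilon)\rho_i\,ns_i .$$

On this event, use (1) with $B=S_i$, then Lemma 5(d) and (c), and then (4):
$$P_i\ \ge\ \frac{u_i(O_i)}N\ \ge\ \frac{p_iu_i(R_i)}\gamma-\frac{\gamma x_i}{\varepsilon N}\ \ge\ \Big(\frac{(1-\varepsilon)^2}{\gamma^2}-2\varepsilon\Big)s_i\ \ge\ (1-6\varepsilon)s_i .$$
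The last step uses $1/\gamma\ge1-\varepsilon$ and $(1-\varepsilon)^4\ge1-4\varepsilon$. A union bound over the agents completes the proof. ∎

### 3.4 Chores: proof of Theorem 1(b)

Agents with $s_i=0$ are satisfied by every allocation, so we only bound the costs of the others.

**Step 1: the leftover is negligible.** By (4), $0<\rho_{J+1}\le1-Ja/\gamma$. Hence
$$J<\frac{1+\varepsilon}{1+3\varepsilon}\,n\le(1-\varepsilon)n .$$
In particular, $\rho_{J+1}<\tau$, and so $\rho_J\le\tau+a\le\gamma\tau$.

For $j>J$, (3) gives $p_j\ge a/(\gamma\tau)\ge1/(\tau n)$. Therefore
$$\rho_{n+1}\le\tau e^{-(n-J)/(\tau n)}\le\tau e^{-\varepsilon/\tau}\le\varepsilon e^{-L}.$$
It follows that $\mathbb E\,u_n(R_{n+1})=\rho_{n+1}ns_n\le\varepsilon\delta s_n/4$. By Markov's inequality, with probability at least $1-\delta/4$,
$$u_n(R_{n+1})\le\varepsilon s_n. \tag{6}$$

**Step 2: the chores reaching an agent.** Fix $i$, and define the capped weights
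$$w(t)=\frac{\min\{u_i(t),4s_i\}}{ns_i}.$$
They satisfy the hypotheses of Lemma 6. On the event of that lemma, $w(R_j)\le\gamma\rho_j$ for all $j\le J$. We claim that then
$$p_i\,w(R_i)\le\gamma^2a. \tag{7}$$
For $i\le J$, this follows from (4). For $i>J$, we have $R_i\subseteq R_J$ and $p_i\le a/\tau$. Hence $p_iw(R_i)\le(a/\tau)\gamma\rho_J\le\gamma^2a$.

**Step 3: the marked chores.** Condition on $\mathcal F_i$, and let $\theta=\varepsilon n/4$. Each $\theta w(t)$ lies in $[0,\varepsilon]$, where $e^z-1\le\gamma z$. By Lemma 5(b) and Markov's inequality, with probability at least $1-e^{-L}=1-\delta/(4n)$,
$$w(O_i)\le\gamma\,w(R_i)/b_i+L/\theta .$$
Divide by $N$, and use (7) and $N\ge L/\varepsilon^2$:
$$\frac{w(O_i)}N\le\gamma^3a+\frac{4L}{\varepsilon nN}\le\frac{(1+\varepsilon)^3(1+3\varepsilon)+4\varepsilon}n\le\frac{1+12\varepsilon}n .$$

**Step 4: list scheduling.** By Step 3, some machine $l$ of agent $i$ has $w(O_i^l)\le(1+12\varepsilon)/n<4/n$. A capped chore has weight $4/n$, so this machine contains none. Thus $u_i(O_i^l)\le(1+12\varepsilon)s_i$, and Lemma 5(d) gives
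$$u_i(S_i)-\max_{t\in S_i}u_i(t)\le(1+12\varepsilon)s_i .$$

We have $A_i=S_i$ for $i<n$. By (6), the leftover adds at most $\varepsilon s_n$ for agent $n$. So the allocation is $(1+13\varepsilon)$-PROP1, except with probability at most
$$\frac\delta4+n\Big(\frac\delta{2n}+\frac\delta{4n}\Big)=\delta. \qquad∎$$

## 4. Proof of Theorem 2

We run the algorithm on several inputs using the same random bits, so that its decisions agree on common prefixes.

Both constructions sharply increase the utilities of most agents, which makes their earlier items negligible. This device also appears in the adaptive lower bounds of [7, 9]. Here the adversary cannot observe the allocation, so the constructions are arranged to need very few guesses about it.

### 4.1 Goods

Let $h=\lceil n/8\rceil$. Since $n\ge16$ and $d\le n/16$,
$$4h+3d\le 11n/16+7/2\le n .$$
Choose $H\ge1$ so large that $n+H<\alpha H(n+d)/n$. For a set $F$ of $d+1$ agents, define three batches of goods.

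| batch | number of goods | value to agents in $F$ | value to the others |
|---|---|---|---|
| X | $n-h$ | $1$ | $1$ |
| Y | $2h+2d$ | $1/2$ | $H$ |
| Z | $n-2h-d$ | $1$ | $H$ |

**Claim.** If no agent of $F$ receives a good of X, then $\alpha$-PROP1 is violated on input XY or on input XYZ.

Suppose first that some $i\in F$ also receives no good of Y. On input XY she has $P_i=1$ and $s_i=(n+d)/n$, which is a violation.

Otherwise, every agent of $F$ receives a good of Y. Consider input XYZ. Batches Y and Z contain $n+d$ goods in total. Giving two of them to each agent of $F$ and one to each other agent would require $n+d+1$. So one of the following occurs.

* Some $i\notin F$ receives none of these goods. Then $P_i\le n+H$ and $s_i\ge H(n+d)/n$. This is a violation by the choice of $H$.
* Some $i\in F$ receives exactly one, necessarily from Y. Then $P_i=3/2$, while $u_i(M)=2n-2h\ge\frac32(n+d)$. This is again a violation.

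This proves the claim.

Batch X does not depend on $F$, and at least $h$ agents receive nothing from it. A uniformly random $F$ consists only of such agents with probability at least
$$\binom h{d+1}\Big/\binom n{d+1}\ \ge\ \Big(\frac{h-d}n\Big)^{d+1}\ \ge\ 16^{-(d+1)}.$$
So some fixed $F$ satisfies the hypothesis of the claim with at least this probability. For that $F$, one of the two inputs has failure probability at least $\frac12\,16^{-(d+1)}$. ∎

### 4.2 Chores

Let $h=\lfloor n/4\rfloor$, and choose $H>1$ with $2H/(H+1)>\beta$. For each agent $i$, define four batches of chores.

| batch | number of chores | cost to $i$ | cost to the others |
|---|---|---|---|
| X | $h$ | $1$ | $1$ |
| Y | $2h$ | $1/2$ | $H$ |
| Z | $n-2h$ | $1$ | $H$ |
| Z′ | $n$ | $1/2$ | $H^2$ |

Consider the input X, and for each $i$ the inputs XYZ and XYZ′. Let $\delta$ be the largest failure probability among these $2n+1$ inputs. The maximin shares are as follows.

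* On XYZ, agent $i$ sees $n-h$ chores of cost $1$ and $2h$ of cost $1/2$, so $\mu_i=1$. Every other agent has share at most $H+1$.
* On XYZ′, agent $i$ sees $h$ chores of cost $1$ and $n+2h\le2(n-h)$ of cost $1/2$, so $\mu_i=1$. Every other agent has share at most $H^2+H$, because $3h\le n$.

**Claim.** If $i$ receives a chore of X, then $\beta$-MMS is violated on XYZ or on XYZ′.

Suppose $i$ receives no chore of Y, and consider XYZ. If she receives a chore of Z, her cost is at least $2$. Otherwise the $n$ chores of Y and Z go to the other $n-1$ agents. One of them then has cost at least $2H>\beta(H+1)$.

Suppose instead that $i$ receives a chore of Y, and consider XYZ′. If she receives a chore of Z′, her cost is at least $2$. Otherwise some other agent receives two chores of Z′, at cost $2H^2>\beta(H^2+H)$. This proves the claim.

By the claim, each agent receives a chore of X with probability at most $2\delta$. On input X all shares equal $1$, so with probability at least $1-\delta$ its chores go to $h$ distinct agents. Counting the expected number of recipients gives $h(1-\delta)\le2n\delta$. Since $n\le7h$,
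$$\delta\ge\frac h{2n+h}\ge\frac1{15}. \qquad∎$$

## 5. Proof of Corollary 3

1. If $\ln(1/\delta_n)=o(n)$, apply Theorem 1(a) with $\varepsilon=(800L/n)^{1/5}\to0$. Conversely, suppose $\ln(1/\delta_n)\ge cn$ for some $c>0$ and infinitely many $n$. Put $c'=\min\{c/4,1/16\}$ and $d=\lfloor c'n\rfloor$. For large such $n$ we have $\frac12\,16^{-(d+1)}>\delta_n$. Theorem 2(a) then gives $\alpha^*(n,\delta_n)\le n/(n+d)$, which tends to $1/(1+c')<1$.

2. Apply Theorem 1(b) with $\varepsilon=(800L^3/n)^{1/5}\to0$ for the upper bound, and Theorem 2(b) for the lower bound.

3. Take $\delta=n^{-2}$ and the same choices of $\varepsilon$. On the failure event, the PROP1 factor is still at least $0$, and the MMS ratio is at most $n$. ∎

## 6. What remains open

The limits $1$ and $2$ are optimal, but the rates of convergence are not determined. When $\ln(1/\delta)$ is much larger than $n\log n$, the bound of [5] is stronger than Theorem 4, and we do not determine $\alpha^*(n,\delta)$ there.

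For chores, the lower bound $2$ concerns guarantees with failure probability below $1/15$. The optimal *expected* MMS ratio lies asymptotically between $e/(e-1)$, inherited from randomized scheduling on identical machines [3], and our upper bound $2$.
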